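\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sign}

\title{The speed process of the half-line ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multi-species ASEP on a half-line as a random walk on the Hecke algebra of type B. For all values of the asymmetry and of the two boundary rates, we prove that every particle has an almost sure limiting speed, and we describe the joint law of all speeds by queues. The existence of the speeds was conjectured for TASEP by Bufetov and Tian. As an application, we determine the fate of a second class particle in all phases.
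\end{abstract}

\maketitle

\section{Introduction}

A second class particle in a rarefaction fan chooses its speed at random. For TASEP on $\Z$ this was shown in distribution in \cite{FK} and almost surely in \cite{MG}, \cite{FP}, and the joint law of the speeds was studied in \cite{AAV}. The almost sure statement for ASEP on $\Z$ was proved in \cite{ACG}. On the half-line, Bufetov \cite[Theorems 4.3 and 4.4]{B} used the Hecke algebra of type B to study the probability that a second class particle exits through the boundary, for TASEP and for ASEP at low density; see \cite{C} for shock initial conditions. Recently Bufetov and Tian \cite{BT} constructed stationary measures for the multi-species half-line ASEP with injection of first class particles only. For TASEP with injection rate $\alpha\le1$ they found the limit in distribution of the speed of the first particle, and conjectured that all speeds exist almost surely \cite[Conjecture 1.5]{BT}.

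In this paper we treat every asymmetry $q\in[0,1)$, injection rate $\alpha>0$ and removal rate $\gamma\ge0$, and every finite perturbation of the ordered initial condition. We prove that all speeds exist almost surely, and we find their full joint law, signs included (Theorem \ref{th:main}). We then obtain the limiting exit probabilities in all phases (Theorem \ref{th:signs} and Corollaries \ref{cor:explicit}, \ref{cor:killed}). The proofs rest on two observations.

First, the involution of the Hecke algebra turns a stationary measure into a martingale for the multi-species process (Section \ref{sec:2}). The martingale is computed by sorting the current configuration, and sorting behaves as a queue. At large times its value shows on which side of a given ray a particle is. Thus the martingale convergence theorem replaces the moderate deviation estimates of \cite{ACG}, and we need only the hydrodynamic limit, without any rate. The symmetry behind this goes back to \cite{AHR}, \cite{AAV}, \cite{BB}, \cite{B}. On the full line, a related queue was used in \cite{BD} for limits in distribution, extending \cite{CP}.

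Second, the required stationary measures are produced by two queues joined at the boundary by the longest element of the Coxeter group (Section \ref{sec:3}). The queues are those of \cite{FM}, \cite{PEM}, \cite{M}, \cite{ANP}. Their arrangement in a reflected double row is due to \cite{BT}, following \cite{S}. Our addition is the boundary step, which keeps track of reflected particles and allows $\gamma>0$. For related measures see \cite{U}, \cite{CGGW} (finite intervals) and \cite{DZ}, \cite{DSY} (half-space last passage percolation).

In the maximal current phase some particles have speed zero. We find their limiting signs, but we do not study their positions on scales smaller than $t$.

\section{Random walks on the Hecke algebra of type B}
\label{sec:2}

\subsection{Half-line ASEP}

Fix $q\in[0,1)$, $\alpha>0$, $\gamma\ge0$, and set
$$
c=1-q,\qquad r=\gamma/\alpha,\qquad \theta=\max(1,2r-1).
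$$
A \emph{word} is a finite or infinite sequence $\xi=(\xi_1,\xi_2,\dots)$ of integers, called \emph{letters}. In a product of kernels on words the leftmost factor is applied first. We write $\|\cdot\|$ for the total variation norm, and $0^0=1$.

For $x\ge1$, the kernel $T_x$ exchanges $\xi_x$ and $\xi_{x+1}$ with probability $1$ if $\xi_x<\xi_{x+1}$, and with probability $q$ otherwise. The kernel $T_0$ changes the sign of $\xi_1$ if $\xi_1\ge0$. If $\xi_1<0$, it changes the sign with weight $r$ and keeps it with weight $1-r$. Thus $T_0$ is a signed kernel when $r>1$, and its norm is $\theta$. In all cases
$$
\cL=\alpha(T_0-1)+\sum_{x\ge1}(T_x-1)
$$
is a Markov generator. It defines the \emph{half-line ASEP}, with semigroup $P_t$. On a finite alphabet this is a Feller process, and local functions form a core \cite[Chapter I]{L2}. We write $\cL_N$ for the generator with the sum restricted to $x<N$.

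Applying a nondecreasing odd map to all letters commutes with every $T_x$. In particular, calling negative letters particles and positive letters holes, we get the usual ASEP with injection rate $\alpha$ and removal rate $\gamma$ at site $1$.

Let $B_N$ be the group of signed permutations, with Coxeter generators $s_0,\dots,s_{N-1}$, and let $B_\infty=\bigcup_N B_N$. Its Hecke algebra (see \cite{Hum}, \cite{B}, \cite{HS}) has a basis $\{T_w\}$ with
$$
T_wT_s=\begin{cases}T_{ws},& l(ws)>l(w),\\ (1-q_s)T_w+q_sT_{ws},& l(ws)<l(w),\end{cases}
$$
where $q_{s_0}=r$ and $q_{s_x}=q$ for $x\ge1$. On the words $(w(1),\dots,w(N))$ the kernel $T_x$ acts as right multiplication by $T_{s_x}$. Every word of length $N$ is the image of such a word under a nondecreasing odd map. Hence the Hecke algebra acts on all words, and we regard each $T_w$ as a kernel.

Let $\pi_t$ be the half-line ASEP started from $\pi_0=w\in B_\infty$. For $k\ge1$ set $X_k(t)=x$ if the letter $k$ is at site $x$, and $X_k(t)=-x$ if the letter $-k$ is at site $x$.

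\subsection{Duality}

Fix $K\ge1$. Let $\sigma_t$ be obtained from $\pi_t$ by replacing the letters above $K$ by $K+1$ and those below $-K$ by $-(K+1)$. This is a Markov chain in which only finitely many letters differ from $K+1$, and it determines $X_1(t),\dots,X_K(t)$. Let $f$ be a function of the first $K$ letters of a word over a finite alphabet $\{-n,\dots,n\}$. If $\sigma$ is the truncation of $v\in B_\infty$, set
$$
D(\sigma,\xi)=(T_{v^{-1}}f)(\xi).
$$

\begin{proposition}
\label{prop:dual}
The function $D$ does not depend on the choice of $v$, and
$$
\E\, D(\sigma_t,\xi)=(P_tT_{w^{-1}}f)(\xi).
$$
If $\mu$ is a stationary finite signed measure, then $\int D(\sigma_t,\xi)\,\mu(d\xi)$ is a martingale.
\end{proposition}

\begin{proof}
Two choices of $v$ are connected by left multiplications by generators $s_x$ with $x>K$, and $T_xf=f$ for such $x$. This gives the first claim.

On $N$ sites, the law of $\pi_t$ is given by the coefficients of $T_we^{t\cL_N}$. The map $T_v\mapsto T_{v^{-1}}$ is an anti-homomorphism \cite[Proposition 2.1]{B}, so it sends this element to $e^{t\cL_N}T_{w^{-1}}$. This is the identity in finite volume. A reduced word of $v$ contains one $s_0$ for each negative entry of $v$. Hence $|D(\sigma_t,\xi)|\le\theta^m\sup|f|$, where $m$ is the number of negative letters of $\sigma_t$. Since $m$ is at most a constant plus a Poisson variable, we may let $N\to\infty$, and we may integrate against $\mu$. The last claim follows by the Markov property.
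\end{proof}

\subsection{Carrying and sorting}

Suppose a letter stands immediately to the right of a block of letters. To \emph{carry it leftwards} through the block is to apply, from right to left, the kernels $T_x$ that would move it across the block. The \emph{carried letter} is the one at the moving position; it changes whenever an exchange fails. Carrying rightwards is defined in the same way.

\begin{lemma}
\label{lem:carry}
Let a letter $i$ be carried through a block which has $m_{>j}$ letters above $j$ and $m_{<j}$ letters below $j$. Going leftwards, the carried letter never decreases, and for $j\ge i$ it comes out at most $j$ with probability $q^{m_{>j}}$. Going rightwards, it never increases, and for $j\le i$ it comes out at least $j$ with probability $q^{m_{<j}}$.
\end{lemma}

\begin{proof}
Going leftwards, the carried letter always passes a smaller letter. It passes a larger one with probability $q$, and otherwise is replaced by it. The other case is symmetric.
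\end{proof}

Let $v\in B_N$, and let $j(x)$ be the rank of $|v(x)|$ among $|v(1)|,\dots,|v(x)|$. Insertion sort brings $v$ to the identity and lowers the length at each move. Therefore
\begin{equation}
\label{eq:sort}
T_{v^{-1}}=A_1A_2\cdots A_N,\qquad
A_x=\begin{cases}T_{x-1}\cdots T_{j(x)},& v(x)>0,\\ T_{x-1}\cdots T_1T_0T_1\cdots T_{j(x)-1},& v(x)<0,\end{cases}
\end{equation}
and each partial product $A_1\cdots A_x$ equals $T_{v'}$ for some $v'\in B_x$.

Let $Z(x)$ be the number of zeros among $\xi_1,\dots,\xi_x$. It is preserved by $A_1,\dots,A_x$. By Lemma \ref{lem:carry}, the letter carried in $A_{x+1}$ reaches site $1$ negative with probability at most $q^{Z(x)}$, and only then can a negative weight occur. Hence
\begin{equation}
\label{eq:norm}
\|\delta_\xi T_v\|\le C(\xi):=\prod_{x\ge0}\bigl(1+\theta q^{Z(x)}\bigr)\qquad\text{for all } v\in B_\infty .
\end{equation}
This bound is finite if the zeros of $\xi$ have positive density.

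\section{Stationary measures generated by queues}
\label{sec:3}

\subsection{Parameters}

Let $a\ge0\ge b$ be the roots of $\alpha y^2+(\alpha-\gamma-c)y-\gamma$. This polynomial equals $c$ at $y=-1$ and $-cr$ at $y=r$, so $b>-1$ and $a\ge r$. The \emph{maximal current phase} is the case $a<1$, that is, $2(\alpha-\gamma)>c$. Set
$$
\lambda_*=\min\Bigl(\frac12,\frac1{1+a}\Bigr),\qquad u(\lambda)=c(1-2\lambda),\qquad u_*=u(\lambda_*).
$$
For $0<\lambda<\lambda_*$ put $z=\lambda/(1-\lambda)$, so that $z<1$ and $az<1$. Define weights $p_j$ by
$$
\sum_{j\ge0}p_js^j=\prod_{k\ge0}\frac{(1-azq^k)(1-bzq^k)}{(1-azsq^k)(1-bzsq^k)}.
$$
They sum to $1$ and decay exponentially. Comparing the series at $s$ and at $qs$ gives, with $p_{-1}=0$,
\begin{equation}
\label{eq:p}
(1-q^{j+1})p_{j+1}=(c/\alpha-1+r)zp_j+rz^2p_{j-1},
\end{equation}
\begin{equation}
\label{eq:omega}
\omega(\lambda):=(1-\lambda)^2\sum_jp_jq^j=(1-\lambda)^2(1-az)(1-bz)=1-\lambda-r\lambda-\frac{c\lambda(1-\lambda)}\alpha>0 .
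\end{equation}
The $p_j$ are nonnegative if $a+b=c/\alpha-1+r\ge0$. In general they are signed.

\subsection{The construction}

A \emph{queue} is a finite multiset of letters. By Lemma \ref{lem:carry}, carrying a letter through a queue is well defined.

To \emph{reflect} a queue of $m$ letters, arrange them in a word, apply $T_{w_m}$, and forget the order. Here $w_m=-\mathrm{id}$ is the longest element of $B_m$. The arrangement does not matter. Indeed, $T_{w_m}$ is central, so it preserves the functions fixed by $T_1,\dots,T_{m-1}$, and these are the symmetric functions. By \eqref{eq:sort}, reflection moves the letters one at a time into a new queue: each is carried leftwards through the new queue, and the letter that comes out is acted on by $T_0$ and put in. Thus the weights of the outcomes have total variation at most $\theta^{m_{<0}}$.

Let $0<\lambda<\lambda_*$, and let $\beta_x,\bar\beta_x$ be independent Bernoulli$(\lambda)$ variables. We define a kernel $\cR_{\lambda,N}$ from words of length $N$ over $\{-n,\dots,n\}$ to words over $\{-n-1,\dots,n+1\}$ in three stages.
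\begin{enumerate}[(1)]
\item \emph{First scan.} Start with an empty queue and visit $x=N,\dots,1$. If $\bar\beta_x=1$, put the letter at $x$ into the queue and write $n+1$ at $x$. Otherwise carry it rightwards through the queue, and write at $x$ the letter that comes out.
\item \emph{Boundary.} Reflect the queue. Then add $G$ letters $n+1$, where $G=j$ has weight $p_j$.
\item \emph{Second scan.} Visit $x=1,\dots,N$. If $\beta_x=1$, put the letter at $x$ into the queue and write $-(n+1)$ at $x$. Otherwise carry it leftwards through the queue, and write at $x$ the letter that comes out.
\end{enumerate}
The letters $n$ in the queue of the first scan can be discarded. They affect no output of that scan. If they are reflected last, they simply become letters $-n$, which affect no output of the second scan.

\begin{remark}
\label{rem:BT}
If $\gamma=0$, reflection makes all letters nonpositive. If also $\alpha\le c$, then merging all nonpositive letters turns this construction into that of \cite[Definition 1.1]{BT}.
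\end{remark}

\subsection{The commutation relation}

Write $\cR^{\beta,\bar\beta}$ for the kernel $\cR_{\lambda,N}$ with the values of all $\beta_x,\bar\beta_x$ fixed.

\begin{proposition}
\label{prop:comm}
We have $\ \cR_{\lambda,N}\cL_N-\cL_N\cR_{\lambda,N}=c\,\E\bigl[(\beta_N-\bar\beta_N)\cR^{\beta,\bar\beta}\bigr]$.
\end{proposition}

\begin{proof}
\emph{Bulk.} Consider the two steps of the second scan at $x$ and $x+1$, and let $T=T_x$. If $\beta_x=\beta_{x+1}=1$, then $T$ has no effect before or after these steps. If $\beta_x=\beta_{x+1}=0$, then $T$ commutes with them, by the braid relation
$$
T_{m+1}(T_m\cdots T_1)(T_{m+1}\cdots T_2)=(T_m\cdots T_1)(T_{m+1}\cdots T_2)T_1 .
$$
Let $\mathsf S$ carry the first letter through the queue and put the second letter into it. Let $O_1$ write the letter that came out at $x$ and $-(n+1)$ at $x+1$, and let $O_2$ write them in the opposite order. The cases $(\beta_x,\beta_{x+1})=(0,1)$ and $(1,0)$ have equal probability, and their kernels are $\mathsf SO_1$ and $T\mathsf SO_2$. Since $O_2T=O_1$, $O_1T=cO_1+qO_2$ and $T^2=cT+q$,
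$$
(\mathsf SO_1+T\mathsf SO_2)T-T(\mathsf SO_1+T\mathsf SO_2)=c(\mathsf SO_1-T\mathsf SO_2).
$$
So commuting $T_x$ through the second scan produces the factor $c(\beta_{x+1}-\beta_x)$ under the expectation. The first scan is the mirror image and produces $c(\bar\beta_x-\bar\beta_{x+1})$. The sum over $1\le x<N$ is $c(\beta_N-\beta_1+\bar\beta_1-\bar\beta_N)$.

\emph{Boundary.} It remains to show that commuting $\alpha T_0$ produces $c(\beta_1-\bar\beta_1)$. Only stage (2) and the two steps at site $1$ are involved. Let the queue have $m$ letters before the first scan reaches site $1$. Ignoring the added letters $n+1$, define three kernels on the pair ($\xi_1$, queue):
\begin{itemize}
\item[$\mathsf A$:] carry $\xi_1$ rightwards, reflect the queue, and put in the letter that came out;
\item[$\mathsf B$:] put $\xi_1$ into the queue and reflect;
\item[$\mathsf C$:] carry $\xi_1$ rightwards, reflect the queue, and carry back the letter that came out.
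\end{itemize}
The kernel $\mathsf C$ is given by $T_1\cdots T_mT_{w_m}T_m\cdots T_1=T_{s_0w_{m+1}}$, and multiplying this by $T_0$ on either side gives $T_{w_{m+1}}$. Hence
$$
T_0\mathsf C=\mathsf CT_0,\qquad T_0\mathsf A=\mathsf B,\qquad T_0\mathsf B=(1-r)\mathsf B+r\mathsf A .
$$
Fix the number $j$ of letters $n+1$ in the queue after the second scan leaves site $1$, and divide all weights by $(1-\lambda)^2$. Output letters in $[-n,n]$ arise only when $\beta_1=\bar\beta_1=0$. Their kernel is $q^jp_j\mathsf C$, which commutes with $T_0$. The outputs $n+1$ and $-(n+1)$ have kernels
$$
F_+=zp_j\mathsf B+(1-q^{j+1})p_{j+1}\mathsf A,\qquad F_-=z^2p_{j-1}\mathsf B+zp_j\mathsf A .
$$
The four terms correspond, in this order, to $(\bar\beta_1,\beta_1)=(1,0),(0,0),(1,1),(0,1)$. By \eqref{eq:p},
$$
\alpha(rF_--T_0F_+)=-c\,zp_j\mathsf B,\qquad \alpha\bigl(F_++(1-r)F_--T_0F_-\bigr)=c\,zp_j\mathsf A .
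$$
The left sides are the components of the commutator with outputs $n+1$ and $-(n+1)$. The right sides are the components of the term with the factor $c(\beta_1-\bar\beta_1)$.
\end{proof}

\subsection{The infinite half-line}

Let $\bl=(\lambda_1,\dots,\lambda_n)$ with $\lambda_*>\lambda_1>\dots>\lambda_n>0$. An infinite word over $\{-n,\dots,n\}$ is \emph{$\bl$-regular} if, for each $1\le i\le n$, both $\{x:\xi_x\ge i\}$ and $\{x:\xi_x\le-i\}$ have asymptotic density $\lambda_i$. For $n=0$ there is only the zero word, and we put $\lambda_0=\lambda_*$.

\begin{proposition}
\label{prop:stat}
Let $\mu$ be a stationary probability measure on $\bl$-regular words under which the variables $\one\{\xi_x<0\}$ are i.i.d., and let $0<\lambda<\lambda_n$. As $N\to\infty$, $\mu\cR_{\lambda,N}$ converges on cylinder sets to a finite signed measure $\mu\cR_\lambda$ of total mass one. This measure is stationary and is concentrated on $(\lambda_1,\dots,\lambda_n,\lambda)$-regular words.
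\end{proposition}

\begin{proof}
\emph{Convergence.} Take i.i.d.\ variables $g_x$ with $\PP(g_x\ge k)=q^k$. When $\bar\beta_x=0$, let the first scan write the smaller of $\xi_x$ and the $(g_x+1)$-th smallest letter of the queue (or $\xi_x$ if there is no such letter). This agrees with Lemma \ref{lem:carry}.

Fix $-n\le j<n$, and let $Q_x$ count the letters $\le j$ in the queue after site $x$. Then
$$
Q_x-Q_{x+1}=\one\{\xi_x\le j\}-\one\{\bar\beta_x=0\}=:e_x,
$$
unless $\bar\beta_x=0$, $\xi_x>j$ and $Q_{x+1}\le g_x$, in which case $Q_x=Q_{x+1}\le g_x$. So $Q_x$ is a nondecreasing function of $Q_{x+1}$, and hence it is nondecreasing in $N$. Looking at the most recent exceptional site, we get
\begin{equation}
\label{eq:Q}
Q_x\le\sup_{y\ge x}\,(g_y+e_x+\dots+e_{y-1}).
\end{equation}
Almost surely $g_y=o(y)$, and the averages of the $e_y$ converge to a limit which is at most $\lambda-\lambda_n<0$. So the right side of \eqref{eq:Q} is finite and is $o(x)$. Thus the first scan stabilizes as $N\to\infty$.

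Let $m$ be the number of negative letters in its limiting final queue; $m=0$ if $n=0$. For $n\ge1$ the count of negative letters is a birth and death chain. From $k$ it steps up with probability $\lambda_1\lambda$ and down with probability $(1-\lambda_1)(1-\lambda)(1-q^k)$. Hence $\PP(m=k)$ is proportional to $(z_1z)^k/\prod_{i=1}^k(1-q^i)$, where $z_1=\lambda_1/(1-\lambda_1)$. We have $\theta z_1z<1$. This is clear for $r\le1$, and for $r>1$ it follows from $z_1z<a^{-2}\le r^{-2}\le1/\theta$. So $\E\theta^m<\infty$. Dominated convergence now shows that the limit exists, has finite total variation, and is obtained by running stages (2) and (3) after the limiting first scan.

\emph{Densities.} Since $Q_x=o(x)$, the first scan preserves the density of the letters $\le j$ for each $j<n$. It gives the letter $n+1$ density $\lambda$. Thus, for $-n<j\le n+1$, the letters $\ge j$ in its output have density less than $1-\lambda$. The argument for \eqref{eq:Q} shows that their number in the queue of the second scan is $o(x)$, so this scan preserves their density. It gives the letter $-(n+1)$ density $\lambda$. This proves regularity.

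\emph{Stationarity.} Let $f$ depend on the first $K$ letters, and let $N>K+1$. Since $\mu$ is stationary, Proposition \ref{prop:comm} gives
\begin{equation}
\label{eq:bdry}
\mu\cR_{\lambda,N}\cL f=-\mu(T_N-1)\cR_{\lambda,N}f+c\,\E\bigl[(\beta_N-\bar\beta_N)\,\mu\cR^{\beta,\bar\beta}f\bigr].
\end{equation}
The variable $\beta_N$ does not affect $f$. So each term on the right compares first scans whose queue after site $N$ is empty or consists of one of $\xi_N,\xi_{N+1}$. By monotonicity, their counts lie between those of the scan started at $N-1$ and those of the scan started at $N+1$ with $\bar\beta_N=\bar\beta_{N+1}=1$. The last condition has probability $\lambda^2$. Hence \eqref{eq:bdry} is bounded by a constant times $\lambda^{-2}\E[\theta^m\one_{E_N}]$. Here $E_N$ is the event that the scan started at $N-1$ and the limiting scan have different counts after site $K+1$. This bound tends to $0$. So $\mu\cR_\lambda\cL f=0$ for all local $f$.
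\end{proof}

Set
$$
\nu_\bl=\delta_{(0,0,\dots)}\cR_{\lambda_1}\cdots\cR_{\lambda_n}.
$$
The hypotheses of Proposition \ref{prop:stat} hold for the first factor. For the later factors they will be verified in the proof of Theorem \ref{th:main}.

For $n=1$ the measure $\nu_\lambda$ is generated by the number $Q$ of letters $+1$ in the queue, which starts from $G$. At site $x$ we write $-1$ if $\beta_x=1$, write $0$ with probability $(1-\lambda)^2q^Q$, and write $+1$ otherwise. Then $Q$ changes by $\bar\beta_x-\one\{\xi_x=1\}$. In particular, the variables $\one\{\xi_x=-1\}$ are i.i.d.\ Bernoulli$(\lambda)$, and cylinder probabilities are continuous in $\lambda$.

\section{Asymptotic applications}
\label{sec:4}

\subsection{The speed process}

The only asymptotic result that we take from the literature is the hydrodynamic limit for the step initial condition \cite{BF}, \cite{AV}.

\begin{theorem}
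\label{th:step}
Consider ASEP on $\Z$ with jump rates $1$ to the right and $q$ to the left, started with particles exactly at the nonpositive sites. Let $\hat h_t(y)$ be the number of particles to the right of $y$. For $0<u<c$ we have $\E\hat h_t(\lfloor ut\rfloor)/t\to(c-u)^2/(4c)$.
\end{theorem}

For $\bl$ as above, set $\Phi_\bl(v)=\sgn(v)\cdot\#\{i:u(\lambda_i)<|v|\}$. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $q\in[0,1)$, $\alpha>0$, $\gamma\ge0$ and $\pi_0=w\in B_\infty$.
\begin{enumerate}[(i)]
\item Almost surely, the limit $U_k=\lim_{t\to\infty}X_k(t)/t$ exists for every $k\ge1$.
\item For every $\bl$, $\nu_\bl$ is a stationary probability measure, and the sequence $(\Phi_\bl(U_k))_{k\ge1}$ has law $\nu_\bl T_{w^{-1}}$.
\item Almost surely $|U_k|<c$. If $a\ge1$, then almost surely $|U_k|>u_*$.
\item The half-line ASEP started from any $\bl$-regular word converges in law to $\nu_\bl$.
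\end{enumerate}
\end{theorem}

\begin{remark}
Since $u_*=0$ for $a<1$, parts (ii) and (iii) determine the joint law of all speeds. Part (i) with $q=\gamma=0$, $\alpha\le1$ and $w=\mathrm{id}$ is \cite[Conjecture 1.5]{BT}. In the range of Remark \ref{rem:BT} and for $w=\mathrm{id}$, part (ii) shows that the two-site formulas of \cite[Theorem 1.4]{BT} describe the positive parts of $(U_1,U_2)$. In \cite{BT} this link was conditional.
\end{remark}

We need two propositions. In both of them $t$ runs through the integers. Let $h_t(y)$ be the number of negative letters of $\pi_t$ to the right of $y\ge0$.

\begin{proposition}
\label{prop:hydro}
Fix $0<\lambda<\lambda_*$, and put $u=u(\lambda)$ and $H_t(y)=h_t(y)+\lambda y$. For each $\epsilon>0$ there is $\delta>0$ such that almost surely, for all large $t$, we have $\sigma_t(x)=K+1$ for $x>2t$, and
\begin{equation}
\label{eq:H}
H_t(y)\ge H_t(\lfloor ut\rfloor)+\delta t\qquad\text{for } 0\le y\le2t,\quad|y-ut|\ge\epsilon t .
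\end{equation}
\end{proposition}

\begin{proof}
The rightmost letter different from $K+1$ moves right at rate at most $1$, which gives the first claim. Put $J(\lambda)=c\lambda(1-\lambda)$. We show that almost surely
\begin{gather}
h_t(y)\ge J(\lambda)t-\lambda y-o(t)\quad\text{uniformly in }0\le y\le2t,\label{eq:lower}\\
h_t(\lfloor ut\rfloor)\le c\lambda^2t+o(t).\label{eq:upper}
\end{gather}
These suffice. By \eqref{eq:upper}, $H_t(\lfloor ut\rfloor)\le J(\lambda)t+o(t)$. Applying \eqref{eq:lower} with $\lambda\pm d$ in place of $\lambda$ gives $H_t(y)\ge J(\lambda)t+d|y-ut|-cd^2t-o(t)$, and we take $d$ small.

\emph{Lower bound.} Let $\alpha'=c\lambda+\gamma z$. By \eqref{eq:omega}, $\alpha'<\alpha$. Since $\alpha'(1-\lambda)-\gamma\lambda=J(\lambda)$, the Bernoulli$(\lambda)$ product measure is stationary for the single species process with boundary rates $(\alpha',\gamma)$. For this stationary process, let $C_t$ be the net number of injected particles, and let $h'_t(y)$ be $C_t$ minus the number of particles in $[1,y]$.

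We have $h_0\ge h'_0$, and the basic coupling preserves this inequality. This is standard in the bulk. At the boundary, if $h(0)=h'(0)$, then a particle at site $1$ in our process forces one in the primed process, so neither an injection nor a removal can break the order. By Hoeffding's inequality and the Borel--Cantelli lemma, $h'_t(y)=C_t-\lambda y+o(t)$ uniformly in $y\le2t$.

By the ergodic theorem $C_t/t$ converges almost surely. The net flow across $(y,y+1)$ differs from $C_t$ by at most $y$. It equals the time integral of the instantaneous current $j_y$ plus a martingale with variance $O(t)$. Averaging over $1\le y\le\ell$, we get
$$
\limsup_t\E|C_t/t-J(\lambda)|\le\E\Bigl|\ell^{-1}\sum_{y=1}^\ell j_y-J(\lambda)\Bigr|,
$$
with the right side taken under the product measure. It tends to $0$ as $\ell\to\infty$. This proves \eqref{eq:lower}.

\emph{Upper bound.} Fix an integer $s$ with $y:=\lfloor us\rfloor\ge1$. At time $ks$, start an ASEP on $\Z$ with particles at all sites $\le ky$, using our clocks on the bonds $(x,x+1)$, $x\ge1$. Let $\hat h(x)$ count its particles to the right of $x$. The inequality $h(x)\le h_{ks}(ky)+\hat h(x)$, $x\ge0$, holds initially. It persists as long as site $1$ is occupied in the new process, because its case $x=0$ then follows from its case $x=1$. The probability that site $1$ is vacated within time $s$ is summable in $k$. So, for all large $k$,
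$$
h_{(k+1)s}((k+1)y)\le h_{ks}(ky)+Y_k,
$$
where the $Y_k$ are independent copies of $\hat h_s(y)$. For $ks\le t<(k+1)s$, the value $h_t(\lfloor ut\rfloor)$ exceeds $h_{ks}(ky)$ by at most the number of rings of one bond in this period. Hence $\limsup_t h_t(\lfloor ut\rfloor)/t\le\E\hat h_s(y)/s$. Let $s\to\infty$ and apply Theorem \ref{th:step}.
\end{proof}

Call the time $t$ \emph{$\epsilon$-separated} if $\bigl||X_k(t)|/t-u(\lambda_i)\bigr|\ge\epsilon$ for all $k\le K$ and $i\le n$.

\begin{proposition}
\label{prop:key}
Let $\mu$ be a probability measure on $\bl$-regular words. Suppose that $\mu$ is a point mass, or that $\mu T_v\ge0$ for all $v\in B_\infty$ and
\begin{equation}
\label{eq:sum}
\sum_x\int q^{(Z(x)-K)_+}d\mu<\infty .
\end{equation}
Then almost surely, for each $\epsilon>0$, as $t\to\infty$ through $\epsilon$-separated times,
$$
\int D(\sigma_t,\xi)\,\mu(d\xi)-f\bigl(\Phi_\bl(X_1(t)/t),\dots,\Phi_\bl(X_K(t)/t)\bigr)\longrightarrow0 .
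$$
\end{proposition}

\begin{proof}
Take $\epsilon$ small, and fix a trajectory for which Proposition \ref{prop:hydro} holds for all $\lambda_i$. All probabilities below refer to the kernels applied to $\xi$. Represent $\sigma_t$ by the element $v\in B_{2t}$ in which the values $|v(x)|>K$ increase from left to right, and use \eqref{eq:sort}.

Call $x$ \emph{tagged} if $|v(x)|\le K$, and \emph{active} if it is tagged or $v(x)<0$. After step $x$, split the first $x$ sites into the \emph{core}, consisting of as many initial sites as there have been tagged steps, and the \emph{buffer}, consisting of the rest. There are three kinds of steps.
\begin{itemize}
\item At an inactive step $A_x=1$, and $\xi_x$ joins the buffer.
\item At an active untagged step, $\xi_x$ is carried through the buffer and the core, acted on by $T_0$, and carried back to the end of the buffer.
\item At a tagged step, $\xi_x$ is carried through the buffer and then to its place in the core, by way of $T_0$ if $v(x)<0$.
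\end{itemize}
At the end, site $k\le K$ is the place created at step $|X_k(t)|$.

\emph{Step 1: removing negative weights.} Let $\tilde A_x$ be $A_x$ killed when the letter that leaves the buffer on the way left is negative. This kernel is substochastic, since a nonnegative letter stays nonnegative until it meets $T_0$. The buffer contains at least $Z(x-1)-K$ zeros. So the killing probability is at most $q^{(Z(x-1)-K)_+}$, and $\|\delta_\xi(A_x-\tilde A_x)\|$ is at most $\theta$ times this bound.

The distribution of $Z(x)$ under $|\mu A_1\cdots A_x|$ is at most $C$ times its distribution under $\mu$. For a point mass this holds with the constant in \eqref{eq:norm}, and in the other case with $C=1$. Condition \eqref{eq:sum} holds in both cases. For fixed $L$,
\begin{multline*}
\mu A_1\cdots A_{2t}-\mu A_1\cdots A_L\tilde A_{L+1}\cdots\tilde A_{2t}\\
=\sum_{x=L+1}^{2t}\mu A_1\cdots A_{x-1}(A_x-\tilde A_x)\tilde A_{x+1}\cdots\tilde A_{2t}.
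\end{multline*}
By \eqref{eq:sum}, the norm of this difference tends to $0$ as $L\to\infty$, uniformly in $t$. So does the total mass killed after step $L$.

The measure $\mu A_1\cdots A_L$ has total mass one. Its variation is dominated by the fixed finite measure $\sum_{v'\in B_L}|\mu T_{v'}|$ on regular words. So it suffices to prove the following for fixed $L$ and a fixed regular $\xi$. The probability that the chain $\tilde A_{L+1}\cdots\tilde A_{2t}$ survives, and ends with a letter other than $\Phi_\bl(X_k(t)/t)$ at some site $k\le K$, tends to $0$.

\emph{Step 2: the buffer.} Fix $i$, and put $\lambda=\lambda_i$, $u=u(\lambda)$. Reduce the letters to $+$ (those $\ge i$), $-$ (those $\le-i$) and $0$. It is enough to check the final reduced core for each $i$.

Let $Q_x$ be the number of $+$ in the buffer after step $x$. Call an active step \emph{idle} if the letter that leaves the buffer on the way left is not $+$. Given the past, this has probability at most $q^{Q_{x-1}}$. A letter coming back from the boundary is never $+$. Therefore
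$$
Q_x-Q_{x-1}=\one\{\xi_x\ge i\}-\one\{x\text{ active}\}+\one\{x\text{ idle}\}.
$$
Let $I(y,x)$ count the idle steps in $(y,x]$. By regularity, uniformly in $L\le y\le x\le2t$,
\begin{equation}
\label{eq:QH}
Q_x-Q_y=I(y,x)+H_t(x)-H_t(y)+o(t).
\end{equation}
Outside an event of probability at most $2tq^{\sqrt t}$, no step with $Q_{x-1}\ge\sqrt t$ is idle. Assume this. Put $x_0=\lfloor ut\rfloor$ and $x_1=\lfloor(u-\epsilon)t\rfloor$.

By \eqref{eq:H} and \eqref{eq:QH} with $y=x_0$, we have $Q_x\ge\delta t-o(t)$ for $x\ge(u+\epsilon)t$. So \emph{no step $x\ge(u+\epsilon)t$ is idle}.

Next let $y$ be the last idle step in $(L,x_1]$, or $y=L$ if there is none. Then $Q_y=o(t)$. By \eqref{eq:H} and \eqref{eq:QH} with $x=x_0$, we get $I(x_1,x_0)=I(y,x_0)\ge\delta t-o(t)$. So \emph{at least $\delta t/2$ steps in $(x_1,x_0]$ are idle}.

\emph{Step 3: the core.} At an active step that is not idle, the carried letter is $+$ before $T_0$ and $-$ after it, so it passes every letter. An untagged step of this kind leaves the reduced core unchanged. A tagged one inserts $\sgn v(x)$ at its place and changes nothing else.

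At an idle untagged step a $0$ enters the core, so the number of nonzero letters in the reduced core cannot increase. If this number is positive, it decreases with conditional probability at least $1-q$. Indeed, the carried letter picks up a $+$ on the way left with at least this probability if the core contains one. Otherwise it picks up a $-$ on the way right with at least this probability. In both cases it leaves the core as $-$.

Since $t$ is $\epsilon$-separated, no step in $(x_1,(u+\epsilon)t)$ is tagged. By Step 2, up to an event of vanishing probability, the reduced core consists of zeros after step $x_0$. It remains so until step $(u+\epsilon)t$, and no later step is idle. Hence site $k$ finally holds $0$ if $|X_k(t)|<ut$, and $\sgn X_k(t)$ otherwise, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Limits in law.} Let $V=(V_k)$ be a limit in law of $(X_k(t)/t)_{k\ge1}$ along a subsequence of integers. Suppose no $u(\lambda_i)$ is an atom of any $|V_k|$. For a $\bl$-regular $\xi$, Propositions \ref{prop:dual} and \ref{prop:key} and the bound \eqref{eq:norm} give, along the subsequence,
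\begin{equation}
\label{eq:erg}
(P_tT_{w^{-1}}f)(\xi)=\E D(\sigma_t,\xi)\longrightarrow\E f(\Phi_\bl(V_1),\dots,\Phi_\bl(V_K)).
\end{equation}
The left side is bounded uniformly in $t$ and $\xi$, because $P_t$ is Markov. Integrating, we see that if $\mu$ is a stationary finite signed measure of mass one on $\bl$-regular words, then $\mu T_{w^{-1}}$ is the law of $(\Phi_\bl(V_k))_k$.

Apply this to $\nu_\lambda$, for $\lambda$ outside a countable set. By continuity in $\lambda$, the variables $|V_k|$ have no atoms in $(u_*,c)$, so the conclusion holds for all $\lambda$. In particular, since $w$ is arbitrary, $\nu_\lambda T_v\ge0$ for all $v$.

Now induct on $n$. Suppose $\nu_\bl$ is stationary and concentrated on regular words. Then it is the law of $(\Phi_\bl(V_k))_k$ for $w=\mathrm{id}$. So it is a probability measure, and its negative letters are located as under $\nu_{\lambda_1}$. Hence Proposition \ref{prop:stat} applies and gives the next measure. This proves (ii) with $V$ in place of $U$.

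As $\lambda\to0$, $\nu_\lambda$ converges to the zero word, so $|V_k|<c$. Let $a\ge1$ and $\lambda\uparrow\lambda_*$. Then $az\to1$, the $p_j$ are nonnegative, and each $p_j\to0$. Hence $\nu_\lambda(\xi_x=0)\le\sum_jp_jq^{(j-x)_+}\to0$ for every $x$. If $w\in B_N$ and $k\le N$, then $T_{w^{-1}}$ preserves $Z(N)$, so $\PP(|V_k|\le u(\lambda))\le\nu_\lambda(Z(N)\ge1)\to0$. This proves (iii) for $V$.

For $w=\mathrm{id}$, \eqref{eq:erg} now gives (iv) along the integers. It extends to real times because $\{P_sf:0\le s\le1\}$ is compact in the uniform norm and $\nu_\bl$ is stationary.

\emph{Almost sure convergence.} Assume that $U_1,\dots,U_{K-1}$ exist. Fix $0<\lambda<\lambda_*$, let $u=u(\lambda)$ and $f=\one\{\xi_K=0\}$, and put
$$
M_t=\int D(\sigma_t,\xi)\,\nu_\lambda(d\xi).
$$
By Proposition \ref{prop:dual} this is a martingale. Since $\nu_\lambda T_v\ge0$, it takes values in $[0,1]$, so it converges almost surely.

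In the description of $\nu_\lambda$ we have $Z(x)\ge x-G-\sum_{y\le x}(\beta_y+\bar\beta_y)$. As $\lambda<1/2$ and the $|p_j|$ decay exponentially, \eqref{eq:sum} holds. So Proposition \ref{prop:key} applies to $M_t$.

Let $U^-$ and $U^+$ be the lower and upper limits of $|X_K(t)|/t$ along the integers. Almost surely $|U_k|\ne u$ for $k<K$. On the event $U^-<u<U^+$, Proposition \ref{prop:key} therefore gives one sequence of times along which $M_t\to1$ and another along which $M_t\to0$. So this event is null.

Use this for all rational $\lambda$. Almost surely $U^-=U^+$, or $U^-\ge c$, or $U^+\le u_*$. The second event is null by (iii) for $V$. So is the third if $u_*>0$, while for $u_*=0$ it implies $U^-=U^+$.

Finally, $|X_K|$ makes unit jumps at rate at most $2$, so $|X_K(t)|/t$ also converges along real times. The sign of $X_K$ changes only when $|X_K|=1$, so it is eventually constant if the limit is positive. Thus $U_K$ exists. This proves (i), and $U$ has the law of $V$.
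\end{proof}

\subsection{Exit probabilities}

The exit probability studied in \cite{B} is the limit of $\PP(X_k(t)<0)$. To find it we also need the signs of the particles with speed zero.

\begin{theorem}
\label{th:signs}
For all $q,\alpha,\gamma,w$, the sequence $(\sgn X_k(t))_{k\ge1}$ converges in finite dimensional distributions. The limit is obtained from $(\sgn U_k)_{k\ge1}$ by replacing the zeros with independent signs, where the $j$-th zero becomes $-1$ with probability $1/(1+rq^{j-1})$.
\end{theorem}

\begin{proof}
For $a\ge1$ there are no zeros, so let $a<1$. Let $\nu_*=\lim_{\lambda\uparrow1/2}\nu_\lambda$. This measure is stationary, and $(\sgn U_k)_k$ has law $\nu_*T_{w^{-1}}$.

Let $\Lambda$ be the kernel that replaces the zeros as in the statement. It commutes with every $T_x$. To see this, regard the new letters as $\pm1$ and the old nonzero letters as $\pm2$. Two adjacent new letters, and a new letter at site $1$, are then in detailed balance, and all other moves preserve the order of the new letters. So $\mu_*=\nu_*\Lambda$ is stationary for the single species process. By \eqref{eq:omega}, $\nu_\lambda(\xi_1=1)=r\lambda+c\lambda(1-\lambda)/\alpha$, while $\nu_\lambda(\xi_1=-1)=\lambda$. Hence the current $\alpha\mu_*(\xi_1=1)-\gamma\mu_*(\xi_1=-1)$ equals $c/4$.

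By attractiveness, the process started with no particles increases to a stationary measure $\mu_\infty$, whose particles are dominated by those of $\mu_*$. So its current is at least $c/4$. This current equals $\lim\E h_t(0)/t$. By \eqref{eq:upper} it is at most $c\lambda^2+u(\lambda)$ for all $\lambda<1/2$, hence at most $c/4$. Thus $\mu_\infty$ and $\mu_*$ agree at site $1$.

Run the two stationary processes from an ordered pair under the basic coupling. If there is a discrepancy, then with positive probability injected particles fill the sites to the left of the leftmost one and overtake it, so that it is at site $1$ at time $1$. This is impossible, so $\mu_\infty=\mu_*$.

For $\xi=(1,1,\dots)$ we have $D(\sigma_t,\xi)=f(\sgn X_1(t),\dots,\sgn X_K(t))$. By Proposition \ref{prop:dual}, its mean tends to $\mu_*T_{w^{-1}}f=\nu_*T_{w^{-1}}\Lambda f$.
\end{proof}

\begin{corollary}
\label{cor:explicit}
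Start with the letter $1$ at site $l$ and larger letters at all other sites. For $0<\lambda<\lambda_*$ put $u=u(\lambda)$, $\tau=\lambda+q(1-\lambda)$ and $\bar\tau=1-\lambda+q\lambda$. Then
$$
\PP(U_1<-u)=\lambda\tau^{l-1},\qquad
\PP(|U_1|\le u)=\omega(\lambda)\,\frac{(1-\lambda)\bar\tau^{l-1}-\lambda\tau^{l-1}}{1-2\lambda}.
$$
If $2(\alpha-\gamma)\le c$, then $\PP(X_1(t)<0)\to\lambda_*(\lambda_*+q(1-\lambda_*))^{l-1}$. If $2(\alpha-\gamma)>c$, then
$$
\PP(X_1(t)<0)\longrightarrow\Bigl(\frac{1+q}2\Bigr)^{l-1}\left[\frac12+\frac{2(\alpha-\gamma)-c}{4(\alpha+\gamma)}\Bigl(1+\frac{(l-1)c}{1+q}\Bigr)\right].
$$
\end{corollary}

\begin{remark}
For $l=1$, $q=\gamma=0$ and $\alpha\le1$, the law of $U_1$ is that of \cite[Theorem 1.6]{BT}. The low density limit is the formula of \cite[Theorem 4.4]{B} for $k=1$, with $\lambda_*$ in place of $\alpha$. For $\alpha\le1/2$ these two numbers agree when $\gamma=q(1-\alpha)$, which is the setting of \cite{L1}. For the rate $\gamma=q\alpha$ used in \cite{B}, with $q>0$ and $\alpha<1/2$, the Bernoulli$(\alpha)$ measure is not stationary, and the replacement is needed.
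\end{remark}

\begin{proof}
We may take $T_{w^{-1}}=T_{l-1}\cdots T_1$, which carries $\xi_l$ to site $1$. By Lemma \ref{lem:carry} and the independence of the negative letters under $\nu_\lambda$, we get $\PP(U_1<-u)=\lambda\tau^{l-1}$.

Let $Y_x$ count the letters $+1$ among the first $x$, and let $Q_x$ be the value of $Q$ after site $x$. Put $y_x=\int q^{Y_x}d\nu_\lambda$. Since $Y_x+Q_x=G+\bar\beta_1+\dots+\bar\beta_x$, \eqref{eq:omega} gives
$$
\int\one\{\xi_{x+1}\le0\}\,q^{Y_x}d\nu_\lambda=\lambda y_x+\omega(\lambda)\bar\tau^x .
$$
Hence $y_{x+1}=\tau y_x+c\,\omega(\lambda)\bar\tau^x$, and so $y_x=\tau^x+\omega(\lambda)(\bar\tau^x-\tau^x)/(1-2\lambda)$. By Lemma \ref{lem:carry}, the displayed integral with $x=l-1$ equals $\PP(U_1\le u)$. This gives the second formula.

By Theorem \ref{th:signs}, $\PP(X_1(t)<0)\to\PP(U_1<0)+\PP(U_1=0)/(1+r)$. It remains to let $\lambda\uparrow\lambda_*$.
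\end{proof}

Finally, consider the second class particle of the basic coupling. It is the discrepancy between two single species processes, and it is destroyed at rate $\alpha+\gamma$ while at site $1$. Start it at site $l$, with finitely many first class particles. Let $\PP_\pm$ refer to the multi-species process with the letter $\pm1$ at site $l$, negative letters at the first class particles, and positive letters elsewhere.

\begin{corollary}
\label{cor:killed}
Almost surely, the second class particle is either destroyed or has a limiting speed in $(u_*,c)$. For $u_*<u<c$, the probability that it survives with speed greater than $u$ is
$$
\PP_+(U_1>u)-r\,\PP_+(U_1<-u).
$$
If it starts at site $1$ of an empty system, this probability is $(c^2-u^2)/(4\alpha c)$.
\end{corollary}

\begin{proof}
Take $K=1$ and run the two multi-species processes with the same clocks. Their letters $\pm1$ stay at the same site. They have opposite signs until the second class particle is destroyed, and equal signs afterwards. So the required probability is $\PP_-(U_1<-u)-\PP_+(U_1<-u)$.

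The initial conditions may be taken as $w$ and $s_0w$, and $T_{(s_0w)^{-1}}=T_{w^{-1}}T_0$. Hence $\PP_-(U_1<-u)=\PP_+(U_1>u)+(1-r)\PP_+(U_1<-u)$, which gives the formula. For $w=\mathrm{id}$ it equals $c\lambda(1-\lambda)/\alpha$, where $u=u(\lambda)$.

The total survival probability is the limit of $\PP_-(X_1(t)<0)-\PP_+(X_1(t)<0)$. The event $U_1=0$ has the same probability in both processes. So, by Theorem \ref{th:signs}, this limit is $\PP_-(U_1<0)-\PP_+(U_1<0)$, which is the probability of surviving with positive speed. Theorem \ref{th:main}(iii) completes the proof.
\end{proof}

\end{document}
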